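\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{example}{Example}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\eps}{\varepsilon}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title{Reconstruction of a Rough Path from Finitely Many Levels of its Signature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Geng showed how to reconstruct a tree-reduced rough path from its signature, by
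a procedure which uses every level and infinitely many operations. We give a
finite procedure which reads only the first $N$ levels, to finite precision,
and converges for every tree-reduced weakly geometric $p$-rough path. It rests
on an effective uniqueness theorem: two paths of bounded $p$-variation whose
signatures agree up to level $N$ are tree-like equivalent up to an error
$O(N^{-\theta})$ for every $\theta<1/(2p+1)$, and $O(\sqrt{\log N/N})$ when
$p=1$. The exponent is optimal up to a factor smaller than four. For chord-arc
curves we show that the optimal rate of recovery is exactly $1/N$.
\end{abstract}

\smallskip
\noindent MSC 2020: 60L10 (primary), 60L20, 41A10 (secondary)

\smallskip
\noindent Keywords: Rough paths; Truncated signature; Reconstruction; Stability

\section{Introduction}

The signature of a path is the formal series of its iterated integrals. In 1958
Chen \cite{Chen} proved that it determines a piecewise regular irreducible
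path. Forty years later Lyons \cite{Lyons} defined the signature of a rough
path. The uniqueness problem was settled by Hambly and Lyons \cite{HL} for paths
of bounded variation, and by Boedihardjo, Geng, Lyons and Yang \cite{BGLY} for
weakly geometric rough paths: the signature determines a path up to tree-like
equivalence, and each equivalence class has a tree-reduced representative.
Recently Schachermayer, Teichmann and Tissot-Daguette \cite{STT} found an
elementary proof of the difficult direction, and Medwed \cite{Medwed} recovered
the length of a tree-reduced path from the tail of its signature. These results
concern the whole signature.

The corresponding reconstruction problem was solved by Geng \cite{Geng}, who
built on the work of Le Jan and Qian \cite{LQ} for Brownian motion. For every
$\eps>0$, his main theorem produces from the signature $g$ a polygonal path
within distance $68D^{3/2}\eps$ of the tree-reduced path, where $D$ is a
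dimension depending on $g$. Each of these polygonal paths depends on all levels
of $g$, through infinitely many limits and tests of non-vanishing. In
\cite[Section 7]{Geng} it is left open whether a convergent scheme can be built
from finite information, and what error estimates such a scheme could satisfy.

To our knowledge, rates in terms of the truncation level have been available
only for special classes of paths of bounded variation. Lattice paths are
treated in \cite{HL}, piecewise linear paths in \cite{LX1,CL,FCLB}, and monotone
paths in \cite{CDNX}. Lyons and Xu \cite{LX2} recover a unit speed
$C^{1,\alpha}$ path, together with its derivative, with error
$O(k^{-\alpha^{2}/2})$ from $O(k^{3}\log k)$ levels. They point out that a
quantitative theory for rough paths would need new ingredients. Shortest paths
with a prescribed truncated signature are studied in \cite{LDZ,RSP}.

The aim of the present paper is to reconstruct an arbitrary rough path from
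finitely many levels, with a rate. The basic result is Theorem
\ref{thm:stability}. If $\bX$ and $\bY$ have $p$-variation at most one and their
signatures agree up to level $N$, with an error of at most $e^{-N^{2}}$, then
$\bX$ followed by the reversal of $\bY$ is uniformly within $C\rho_N$ of a
tree-like loop. Here and throughout the paper
\begin{equation}\label{eq:rho}
\rho_N=\begin{cases}
N^{-\theta}\ \text{ for any fixed } 0<\theta<\frac{1}{2p+1}, & p>1,\\[2pt]
(\log N/N)^{1/2}, & p=1.
\end{cases}
\end{equation}
No non-degeneracy is assumed. From this we obtain in Theorem \ref{thm:main} a
finite scheme which converges for every tree-reduced path and needs no prior
information on it. Its error is bounded in terms of $\rho_N$ and a modulus which
measures how nearly the path retraces itself. Such a modulus cannot be avoided
(Example \ref{ex:spike}).

We also prove lower bounds: $\rho_N$ cannot be replaced by a quantity of smaller
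order than $N^{-1}$ or than $N^{-1.45/p}$. This determines the optimal exponent
up to a factor smaller than four. We do not determine it exactly in general. We
do so for paths whose signature path, truncated at some level, is a chord-arc
curve. This class contains the unit speed $C^{1}$ paths and the tree-reduced
piecewise linear paths, and on it the optimal rate is $1/N$ (Theorem
\ref{thm:arc} and Proposition \ref{prop:lower1}). For rough quasi-arcs the same
holds up to a logarithmic factor.

The paper is organized as follows. Section 2 collects the facts we use about
rough paths. Section 3 sets up the problem and explains the main idea. In Section
4 we estimate extended signatures by truncated signatures. Section 5 treats
quasi-arcs, and Section 6 the general case. The lower bounds are proved in
Section 7, and Section 8 contains some concluding remarks.

\section{Generalities on Rough Paths and their Signatures}

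Fix $d\geqslant2$ and $p\geqslant1$, and put $m=\lfloor p\rfloor$. Tensor powers
carry their Euclidean norms. By a \emph{rough path} over $\R^{d}$ we mean a
weakly geometric $p$-rough path. This is a continuous path $\bX$ on $[0,1]$ in
the free nilpotent group $G^{m}(\R^{d})$, starting at the unit, whose
$p$-variation $\|\bX\|_{p}$ for the Carnot--Carath\'eodory metric is finite. The
Carnot--Carath\'eodory norm $\|g\|$ dominates $|g^{1}|$ and is equivalent to
$\max_{k\leqslant m}|g^{k}|^{1/k}$.

We write $X^{k}_{s,t}$ for the $k$-th level of the Lyons extension of the
increment $\bX_{s,t}$, and $S^{k}(\bX)=X^{k}_{0,1}$ for the $k$-th level of the
signature $S(\bX)$. The \emph{truncated signature path}
$X^{(k)}_{t}=(X^{1}_{0,t},\dots,X^{k}_{0,t})$ takes values in the Euclidean space
$E_{k}=\bigoplus_{j=1}^{k}(\R^{d})^{\otimes j}$. As in \cite{Geng}, we regard
$\bX$ as the trajectory $X^{(m)}$ in $E_{m}$. A path $y$ of bounded variation is
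identified with its canonical lift $\by$, and $\|y\|_{p}$ is at most its length.
Concatenation is denoted by $\sqcup$ and reversal by $\overleftarrow{\ \cdot\ }$.

The letters $C,c$ denote positive constants which may change from line to line.
Unless otherwise stated they depend only on $p$, on the dimensions, and on the
exponents that have been fixed. ``For large $N$'' refers to a threshold with the
same dependence. We use the following known facts.

\medskip\noindent\textbf{(F1)} \cite[Theorems 2.2.1 and 2.2.2]{Lyons}. Let
$\omega$ be a control. If $|X^{k}_{s,t}|\leqslant\omega(s,t)^{k/p}$ for
$k\leqslant m$, then $|S^{k}(\bX)|\leqslant C^{k}\omega(0,1)^{k/p}$ for all $k$.
If $\bY$ satisfies the same bounds and
$|X^{k}_{s,t}-Y^{k}_{s,t}|\leqslant\eta\,\omega(s,t)^{k/p}$ for $k\leqslant m$,
then $|S^{k}(\bX)-S^{k}(\bY)|\leqslant\eta\,C^{k}\omega(0,1)^{k/p}$ for all $k$.
Here $C$ does not depend on the dimension.

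\medskip\noindent\textbf{(F2)} \cite[Chapter 8]{FV}. Every rough path $\bX$ is
the uniform limit of the lifts of Lipschitz paths $x^{n}$ with
$\|x^{n}\|_{p}\leqslant3\|\bX\|_{p}$. Their signatures converge to $S(\bX)$ level
by level.

\medskip\noindent\textbf{(F3)} \cite[Theorem 10.47]{FV}. Let
$\|\bX\|_{p}\leqslant1$, and let $\beta$ be an $\R^{m}$-valued one form with
$C^{m}$-norm at most one. On every interval, the $p$-variation of the rough path
$\int\beta(d\bX)$ is at most $C$ times that of $\bX$.

\medskip\noindent\textbf{(F4)} Along a path starting at the origin, an iterated
integral of $n$ monomial one forms of total degree $k$ is a sum of at most
$(n+k)!$ signature coordinates of level $n+k$. This is the shuffle product
formula: write each factor $x^{i}_{t}$ as $\int_{0}^{t}dx^{i}$ and cut the domain
of integration into simplices.

\medskip\noindent\textbf{(F5)} \cite[Proposition 4.1]{Geng}. The path $X^{(k)}$
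is the first level of a rough path over $E_{k}$, whose $p$-variation is bounded
in terms of $p,d,k$ and $\|\bX\|_{p}$. Each level $j$ coordinate of its signature
is a sum of at most $(kj)!$ coordinates of $S(\bX)$, of levels between $j$ and
$kj$.

\medskip\noindent\textbf{(F6)} \cite{BGLY}. A path is \emph{tree-like} if it has
the form $\psi\circ\alpha$, with $\alpha$ a continuous loop in a real tree and
$\psi$ continuous. A rough path is tree-like if and only if its signature is
trivial. Each non-trivial signature belongs to a rough path, unique up to
reparametrization, whose full signature path is injective. This path is called
\emph{tree-reduced}. The constant path also counts as tree-reduced.

\section{The Setting and the Main Idea}

As in \cite{Geng}, paths in a Euclidean space are compared by the Fr\'echet
distance
\[
d_{F}(x,y)=\inf_{\sigma}\sup_{t}|x_{t}-y_{\sigma(t)}|,
\]
where $\sigma$ runs over the increasing homeomorphisms of $[0,1]$. Finitely many
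levels cannot control this distance uniformly.

\begin{example}\label{ex:spike}
Take a non-trivial element in the $(N+1)$-st term of the lower central series of
the free group on two generators. Draw it as a lattice loop and shrink it to
length $1/8$. Run along a horizontal segment of length $1/4$, traverse the loop,
return along the segment, and cancel all backtracking. The resulting path is
tree-reduced, has length at most one, and has diameter at least $1/8$. Its first
$N$ levels are those of the constant path.
\end{example}

This path is almost tree-like, and we need a quantitative form of that notion.

\begin{defn}
An \emph{$\eps$-folding} of a continuous path $z$ on $[a,b]$ consists of a
partition $a=t_{0}\leqslant\dots\leqslant t_{n}=b$ and a closed walk
$v_{1},\dots,v_{n}=v_{1}$ in a combinatorial tree, consecutive vertices being
equal or adjacent, such that
\[
|z_{s}-z_{t}|\leqslant\eps\quad\text{whenever }s\in[t_{i-1},t_{i}],\
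t\in[t_{j-1},t_{j}]\text{ and }v_{i}=v_{j}.
\]
The \emph{defect} $\Delta(z)$ is the infimum of all $\eps$ for which an
$\eps$-folding exists. The \emph{retracing modulus} of a path $x$ is
\[
\mu_{x}(\eps)=\sup\{\diam x([s,t]):\ \Delta(x|_{[s,t]})\leqslant\eps\}.
\]
\end{defn}

By uniform continuity, the partition points can be moved slightly, and made
distinct, at an arbitrarily small cost in $\eps$. The defect is unchanged by
reparametrization and by inserting pauses. A linear map increases it at most by
the factor given by its norm. If $\sup|x-y|\leqslant\eta$, then
\begin{equation}\label{eq:lip}
|\Delta(x)-\Delta(y)|\leqslant2\eta,\qquad
\mu_{y}(\eps)\leqslant\mu_{x}(\eps+2\eta)+2\eta.
\end{equation}

\begin{lem}\label{lem:defect}
(1) If $\Delta(z)<\eps$, then $\sup|z-\psi\circ\alpha|<2\eps$ for some loop
$\alpha$ in a finite tree and some continuous map $\psi$.

(2) If $\Delta(z)=0$, then $z$ is tree-like.

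(3) If $\bX$ is a tree-reduced rough path, then $\mu_{\bX}(\eps)\to0$ as
$\eps\to0$.
\end{lem}

\begin{proof}
(1) Take a folding with distinct partition points. For each visited vertex $v$,
let $\psi(v)$ be a point on one of the pieces of $z$ assigned to $v$, and extend
$\psi$ affinely over the edges. Let $\alpha$ start and end at $v_{1}$, be at
$v_{i}$ at the midpoint of the $i$-th interval, and move linearly in between.

(2) By (1) there are loops $z^{n}=\psi_{n}\circ\alpha_{n}$ converging uniformly
to $z$. Root the $n$-th tree at $\alpha_{n}(a)$. For a point $u$ of this tree and
$r>0$ put
\[
H^{n}_{r}(u)=\sup\sum_{i}\big(|\psi_{n}(u_{i})-\psi_{n}(u_{i-1})|-r\big)_{+},
\]
the supremum being over finite ordered sequences on the arc from the root to $u$.
Given $s<t$, let $w=\alpha_{n}(u_{n}^{*})$, with $u_n^*\in[s,t]$, be the point of
the subtree $\alpha_{n}([s,t])$ nearest to the root. For $t'\in\{s,t\}$ we have
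\begin{equation}\label{eq:H}
H^{n}_{r}(\alpha_{n}(t'))\geqslant H^{n}_{r}(w)+\big(|z^{n}_{t'}-z^{n}_{u_{n}^{*}}|-r\big)_{+}.
\end{equation}
If $o=\diam z^{n}([s,t])\leqslant r$, we also have
$H^{n}_{r}(\alpha_{n}(t'))\leqslant H^{n}_{r}(w)+o$, because increments beyond
$w$ contribute nothing. Hence for fixed $r$ the functions
$H^{n}_{r}\circ\alpha_{n}$ are equicontinuous. They vanish at $a$ and $b$. Along a
subsequence they converge uniformly, for each $r=2^{-k}$, to a function $h_{k}$.

Put $h=\sum_{k}c_{k}h_{k}$, with $c_{k}>0$ so small that $\sum c_k(1+\sup h_k)$
is finite. By (\ref{eq:H}), for any $s<t$ there is $u^{*}\in[s,t]$ with
\[
h(t')\geqslant h(u^{*})+\sum_{k}c_{k}\big(|z_{t'}-z_{u^{*}}|-2^{-k}\big)_{+},
\qquad t'\in\{s,t\}.
\]
So $h(s)=h(t)=\min_{[s,t]}h$ implies $z_{s}=z_{t}$. This says that $z$ factors
through the real tree coded by $h$ (see \cite[Theorem 2.1]{DLG}).

(3) Otherwise compactness and (\ref{eq:lip}) give an interval $[s,t]$ on which
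$\bX$ is not constant and has defect zero. By (2) and (F6) its signature over
$[s,t]$ is trivial, so the signature path is not injective.
\end{proof}

The next lemma converts a bound on the defect into a bound on the distance.

\begin{lem}\label{lem:frechet}
If $x_{1}=y_{1}$ and $\Delta(x\sqcup\overleftarrow{y})<\eps$, then
$d_{F}(x,y)\leqslant\mu_{x}(\eps)+\mu_{y}(\eps)+\eps$.
\end{lem}

\begin{proof}
Take an $\eps$-folding with distinct partition points, none of them at the
junction. It gives a walk for $x$ and a walk for $y$ in one tree, with the same
initial vertex and the same final vertex. Let $w_{0},\dots,w_{k}$ be the geodesic
joining these vertices. Cut each walk after its last visits to
$w_{0},\dots,w_{k-1}$. The $l$-th block is a closed walk based at $w_{l}$, so the
corresponding arc of $x$ has diameter at most $\mu_{x}(\eps)$, and likewise for
$y$. The $l$-th arcs of $x$ and $y$ start within $\eps$ of each other. Now match
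these arcs by affine changes of time.
\end{proof}

Our problem is therefore to bound the defect of a loop $z$ whose first $N$ levels
are very small. For a reduced polygon with edges parallel to the axes, one
explicit signature coordinate equals the product of the signed edge lengths. This
observation belongs to Fox's calculus \cite{Fox}, and is used in \cite{MP,LX1}.
We reduce the general case to it.

We choose a function $f$ with values in $[0,1]$, varying on a small scale
$\delta$, and two one forms $\beta_{0},\beta_{1}$ supported where $f=0$ and where
$f=1$ respectively. The path $(f,\int\beta_{0},\int\beta_{1})$ then moves in one
coordinate at a time. However rough $z$ may be, this staircase has only
$V\approx\delta^{-p}$ essential edges. The main point is that
$f,\beta_{0},\beta_{1}$ can be chosen so that the staircase still tells apart
distant points of $z$. If the staircase cannot be folded, a combination of its
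iterated integrals of length $O(V^{2})$ is a non-zero integer. On the other hand,
the first $N$ levels force this combination to be small as soon as $N\delta$ is
somewhat larger than $V^{2}$.

\section{Extended Signatures from Truncated Signatures}

In this section $\bZ$ is a rough path over $\R^{D}$ with
$\|\bZ\|_{p}\leqslant1$. Its first level $z$ stays in the unit ball. Following
\cite{LQ,Geng}, the iterated integral of one forms $\beta_{1},\dots,\beta_{n}$
along $\bZ$ is called an \emph{extended signature} and is written
$[\beta_{1},\dots,\beta_{n}](z)$. Put $Q=[-2,2]^{D}$.

\begin{lem}\label{lem:apriori}
We have $|[\beta_{1},\dots,\beta_{n}](z)|\leqslant(Cn)^{n}\prod_{j}\|\beta_{j}\|_{C^{m}(Q)}$.
\end{lem}

\begin{proof}
After multiplying by a cutoff and normalizing, we may assume that each
$\beta_{j}$ has $C^{m}$-norm at most one on $\R^D$. Consider the rough path
$\bY=(\int\beta_{j})_{j\leqslant n}$ over $\R^{n}$. A coordinate of level
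$k\leqslant m$ involves at most $m$ of the forms. So (F3) gives
$|Y^{k}_{s,t}|\leqslant n^{k/2}(C\omega(s,t))^{k/p}$, where $\omega(s,t)$ is the
$p$-th power of the $p$-variation of $\bZ$ on $[s,t]$. Now apply (F1) at level
$n$.
\end{proof}

Fix $\kappa>1$ and a non-negative smooth function $\phi$, compactly supported in
$(-1,1)^{D}$, such that $\sum_{a\in\Z^{D}}\phi(\cdot-a)=1$ and
$|\partial^{\alpha}\phi|\leqslant C^{1+|\alpha|}(|\alpha|!)^{\kappa}$. Such Gevrey
functions exist for every $\kappa>1$. For $0<\delta<1/2$ and $a,b\in\Z^{D}$ put
\[
\phi_{a}(x)=\phi(x/\delta-a),\qquad w_{ab}=\phi_{a}\,d\phi_{b}-\phi_{b}\,d\phi_{a}.
\]
These are the Whitney forms \cite{Whitney} of the partition of unity. They vanish
unless $|a-b|_{\infty}=1$. Since $\sum_{a}w_{ab}=d\phi_{b}$ and
$w_{ab}=-w_{ba}$, for every $B\subset\Z^{D}$ we have
\begin{equation}\label{eq:cut}
d\Big(\sum_{b\in B}\phi_{b}\Big)=\sum_{a\notin B,\ b\in B}w_{ab}.
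\end{equation}

\begin{defn}
A \emph{$\delta$-form} is a one form $\sum_{a,b}u_{ab}w_{ab}$ with
$|u_{ab}|\leqslant1$. The path $\bZ$ is \emph{$N$-negligible} if all its signature
coordinates of levels $1,\dots,N$ have absolute value at most $e^{-N^{3/2}}$.
\end{defn}

\begin{lem}\label{lem:small}
If $\bZ$ is $N$-negligible and $\beta_{1},\dots,\beta_{n}$ are $\delta$-forms with
$1\leqslant n\leqslant N/2$, then
\[
|[\beta_{1},\dots,\beta_{n}](z)|\leqslant(Cn/\delta)^{Cn}\exp\big(-c(N\delta)^{1/\kappa}\big).
\]
\end{lem}

\begin{proof}
A coefficient $u$ of a $\delta$-form satisfies
$|\partial^{\alpha}u|\leqslant C^{1+|\alpha|}(|\alpha|!)^{\kappa}\delta^{-1-|\alpha|}$.
By the Fa\`a di Bruno formula, so does
$u(2\cos\vartheta_{1},\dots,2\cos\vartheta_{D})$, with a larger $C$. Its Fourier
series is the expansion $u=\sum_{\nu}u_{\nu}T_{\nu}$ on $Q$ in products of
Chebyshev polynomials $T_{\nu}(x)=\prod_{i}T_{\nu_{i}}(x^{i}/2)$. Integrating by
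parts about $c(|\nu|\delta)^{1/\kappa}$ times gives
$|u_{\nu}|\leqslant C\delta^{-1}\exp(-2c(|\nu|\delta)^{1/\kappa})$. Markov's
inequality gives $\|T_{\nu}\|_{C^{m}(Q)}\leqslant C(1+|\nu|)^{2m}$. Therefore
\begin{equation}\label{eq:cheb}
\sum_{\nu}|u_{\nu}|\,\|T_{\nu}\|_{C^{m}(Q)}\exp\big(c(|\nu|\delta)^{1/\kappa}\big)\leqslant C\delta^{-C}.
\end{equation}

Expand the extended signature multilinearly into terms
$[T_{\nu^{1}}dx^{i_{1}},\dots,T_{\nu^{n}}dx^{i_{n}}](z)$, as Lemma
\ref{lem:apriori} allows. If $\sum_{j}|\nu^{j}|>N/2$, then
$\sum_{j}(|\nu^{j}|\delta)^{1/\kappa}\geqslant(N\delta/2)^{1/\kappa}$. By Lemma
\ref{lem:apriori} and (\ref{eq:cheb}), these terms contribute at most
\[
(Cn)^{n}(C\delta^{-C})^{n}\exp\big(-c(N\delta/2)^{1/\kappa}\big).
\]
The absolute values of the coefficients of $T_{\nu}$ add up to at most
$3^{|\nu|}$. So by (F4), each remaining term is a combination of signature
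coordinates of levels $1,\dots,N$ with total weight at most $3^{N}N!$. These terms
contribute at most $(C\delta^{-C})^{n}3^{N}N!\,e^{-N^{3/2}}$, and
$3^{N}N!\,e^{-N^{3/2}}\leqslant Ce^{-N}$.
\end{proof}

Lemma \ref{lem:small} involves the sum of the degrees of the $n$ approximating
polynomials, and not $n$ times the degree that each form would need on its own.
This saving is essential for the exponent in Section 6.

\section{The Reconstruction: Quasi-arcs}

We first treat paths which keep away from themselves in a scale invariant way.
Here single integrals suffice, and the rate we obtain is sharp. A path $x$ is a
\emph{$\Lambda$-quasi-arc} if $\diam x([s,t])\leqslant\Lambda|x_{t}-x_{s}|$ for
all $s<t$. It is \emph{$\Lambda$-chord-arc} if this holds with the length of
$x|_{[s,t]}$ in place of the diameter.

\begin{thm}\label{thm:arc}
Let $k\geqslant m$, $\Lambda\geqslant1$ and $N\geqslant2$. Let $\bX,\bY$ be rough
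paths of $p$-variation at most one whose signatures agree up to level $N$.

(1) If $X^{(k)}$ and $Y^{(k)}$ are $\Lambda$-quasi-arcs, then
$d_{F}(\bX,\bY)\leqslant C(\log N)^{2}/N$.

(2) If they are $\Lambda$-chord-arc, then $d_{F}(\bX,\bY)\leqslant C/N$.

\noindent The constant depends only on $p,d,k$ and $\Lambda$.
\end{thm}

\begin{proof}
In this proof constants may depend on $k$ and $\Lambda$, and we may assume that
$N$ is large. Put $x=cX^{(k)}$, $y=cY^{(k)}$ and $z=x\sqcup\overleftarrow{y}$. By
(F5), for a suitable $c$ the loop $z$ is the first level of a rough path of
$p$-variation at most one whose signature is trivial up to level
$N'=\lfloor N/k\rfloor$. We write $\int_{z}=\int_{x}-\int_{y}$.

\emph{Step 1.} We claim that for any given constant $\eta>0$ we have
\begin{equation}\label{eq:eta}
\Big|\int_{z}w_{ab}\Big|<\eta\quad\text{for all }a,b,
\end{equation}
where $\delta=(\log N)^{2}/N$ in case (1), and $\delta=K/N$ with a large constant
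$K$ in case (2). In case (1) this is Lemma \ref{lem:small} with $n=1$ and
$\kappa=3/2$.

In case (2), take a Schwartz function $\chi$ of integral one whose Fourier
transform is supported in the unit ball. Put $\Omega=N'/3$ and
$\chi_{\Omega}=\Omega^{D}\chi(\Omega\,\cdot)$, where $D=\dim E_{k}$. By (F4),
for $|\xi|\leqslant\Omega$ we have
\[
\Big|\int e^{i\xi\cdot z}\,dz\Big|\leqslant C\sum_{n\geqslant N'}\frac{\Omega^{n}}{n!}\leqslant Ce^{-cN}.
\]
Fourier inversion gives
$|\int_{z}w_{ab}*\chi_{\Omega}|\leqslant C\delta^{-1}e^{-cN}$. Next, the form
$w_{ab}-w_{ab}(\cdot-h)$ is bounded by $C|h|\delta^{-2}$. It is supported in two
balls of radius $C\delta$, in which $z$ has length at most $C\delta$ by the
chord-arc property. Averaging over $h$ against $\chi_{\Omega}$ gives
\[
\Big|\int_{z}(w_{ab}-w_{ab}*\chi_{\Omega})\Big|\leqslant\frac{C}{\delta\Omega}\leqslant\frac{C}{K},
\]
and (\ref{eq:eta}) follows.

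\emph{Step 2.} We show that every point $x_{t}$ is within $C\delta$ of the image
of $y$. Let $B$ be the set of $b$ for which $\supp\phi_{b}$ meets $x([0,t])$, and
let $u=\sum_{b\in B}\phi_{b}$. Then $u(x_{0})=1$. If $u(x_{1})\neq0$, the quasi-arc
property shows that $x_{t}$ is within $C\delta$ of $x_{1}=y_{1}$. Otherwise
(\ref{eq:cut}) gives
\[
\sum_{a\notin B,\ b\in B}\int_{x}w_{ab}=-1.
\]
For a non-zero term, the support of $w_{ab}$ meets $x((t,1])$ and lies within
$C\delta$ of $x([0,t])$. By the quasi-arc property it lies within $C\delta$ of
$x_{t}$. So the number of non-zero terms is at most a constant $C'$, independent
of $K$, and one of them has absolute value at least $1/C'$. Taking $\eta=1/C'$ in
(\ref{eq:eta}), we see that $\int_{y}w_{ab}\neq0$ for this term. Hence $y$ meets
the support of $w_{ab}$.

\emph{Step 3.} Partition $[0,1]$ by times $t_{j}$ into arcs of $x$ of diameter at
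most $\delta$. Choose $s(t_{j})$ with
$|x_{t_{j}}-y_{s(t_{j})}|\leqslant C\delta$, $s(0)=0$ and $s(1)=1$, and interpolate
linearly. Since $y$ is a quasi-arc, $|x_{t}-y_{s(t)}|\leqslant C\delta$ for all
$t$. Let $s^{*}(t)=\max_{[0,t]}s$. For each $t$ there are
$t'\leqslant t\leqslant t''$ with $s(t')=s(t'')=s^{*}(t)$. Then
$|x_{t'}-x_{t''}|\leqslant C\delta$, so $|x_{t}-x_{t'}|\leqslant C\delta$, and so
$|x_{t}-y_{s^{*}(t)}|\leqslant C\delta$. As $s^{*}$ is a uniform limit of
increasing homeomorphisms, $d_{F}(x,y)\leqslant C\delta$. It remains to project
onto $E_{m}$.
\end{proof}

\begin{rem}
Within either class, any path with the correct first $N$ levels is thus a
reconstruction of the stated accuracy. The path in $\R^{d}$ may cross or overlap
itself. Indeed, let $x$ be tree-reduced and Lipschitz, with
$|x_{t}-x_{s}|\geqslant c|t-s|$ for $|t-s|\leqslant\eta$. By compactness, some
truncation $X^{(k)}$ separates all pairs of times with $|t-s|\geqslant\eta$. This
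truncation is bi-Lipschitz and hence chord-arc. This applies to unit speed
$C^{1}$ paths and to tree-reduced piecewise linear paths.
\end{rem}

\section{The Reconstruction: Arbitrary Rough Paths}

\subsection{The Key Ingredient: Reduction to a Staircase}

\begin{prop}\label{prop:key}
Let $0<\theta<1/(2p+1)$ and let $N$ be large. Let $z$ be an $N$-negligible path of
bounded variation in $\R^{D}$ with $z_{0}=z_{1}=0$ and $\|z\|_{p}\leqslant1$. Then
$\Delta(z)\leqslant N^{-\theta}$.
\end{prop}

The length of $z$ does not enter the estimate. Bounded variation serves only to
make all integrals classical.

\begin{proof}
Choose $\theta'>\theta$ and $\kappa>1$ with $\theta'(2p\kappa+1)<1$. Put
$\eps=N^{-\theta}$ and $\delta=N^{-\theta'}$. Fix $c_{0}\leqslant1$ such that every
function $\sum_{a}\zeta_{a}\phi_{a}$ with $|\zeta_{a}|\leqslant1$ oscillates by
less than one on sets of diameter $c_{0}\delta$. Take a partition $T$ of $[0,1]$
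into
\[
V\leqslant C\delta^{-p}
\]
intervals, on each of which $z$ has diameter at most $c_{0}\delta$. Call a pair
$s<t$ of points of $T$ \emph{distant} if $|z_{s}-z_{t}|\geqslant\eps/2$.

\emph{Step 1: a chain for each distant pair.} Let $(s,t)$ be distant, and put
$J_{ab}=\int_{s}^{t}w_{ab}(dz)$. At most $C\delta^{-D}$ of these numbers are
non-zero. We claim that there are $a_{0},\dots,a_{k}\in\Z^{D}$ with
\begin{equation}\label{eq:chain}
\phi_{a_{0}}(z_{s})\neq0,\qquad\phi_{a_{k}}(z_{t})\neq0,\qquad
|J_{a_{l}a_{l+1}}|\geqslant c\delta^{D}\quad(0\leqslant l<k).
\end{equation}
Let $B$ be the set of indices that can be reached from
$\{a:\phi_{a}(z_{s})\neq0\}$ by steps with $|J_{ab}|\geqslant c\delta^{D}$. If the
claim fails, then $\sum_{b\in B}\phi_{b}$ equals one at $z_{s}$ and zero at
$z_{t}$. By (\ref{eq:cut}),
\[
1\leqslant\sum_{a\notin B,\ b\in B}|J_{ab}|\leqslant C\delta^{-D}\cdot c\delta^{D},
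\]
which is false for small $c$. Fix one chain for each distant pair. Its steps have
$\ell^{\infty}$-length one, and $|a_{k}-a_{0}|_{\infty}\geqslant c\eps/\delta$. So
among $a_{0},\dots,a_{k-1}$ there are at least $c\eps/\delta$ points at mutual
$\ell^{\infty}$-distance at least $7$.

\emph{Step 2: the colouring.} Choose $\zeta_{a}\in\{0,1\}$ independently and
uniformly, and put $f=\sum_{a}\zeta_{a}\phi_{a}$. Then $0\leqslant f\leqslant1$,
and $df$ is a $\delta$-form. Say that $a$ is \emph{pure of colour $i$} if
$\zeta_{b}=i$ whenever $|b-a|_{\infty}\leqslant3$. In that case $f=i$ on the
$2\delta$-neighbourhood of $\supp\phi_{a}$.

For a given chain, the probability that one of the two colours has no pure point
among $a_{0},\dots,a_{k-1}$ is at most $2e^{-c\eps/\delta}$. There are at most
$V^{2}$ chains, and $\eps/\delta$ is a positive power of $N$. So we can fix
$\zeta$ such that every chain has pure points of both colours. Note that
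$f(0)=\zeta_{0}$. Exchanging the colours if necessary, we assume $f(0)=0$.

\emph{Step 3: the labels.} For $i=0,1$ define
\[
\beta_{i}=\sum_{a\text{ pure of colour }i}\ \sum_{b}u_{ab}w_{ab},\qquad
y^{i}_{t}=\int_{0}^{t}\beta_{i}(dz),
\]
where the $u_{ab}$ are independent and uniform on $[-1,1]$. For a distant pair,
$y^{i}_{t}-y^{i}_{s}$ is a linear combination of the $u_{ab}$. By
(\ref{eq:chain}) and Step 2, one of its coefficients has absolute value at least
$c\delta^{D}$. Hence $|y^{i}_{t}-y^{i}_{s}|<\sigma$ has probability at most
$C\sigma\delta^{-D}$. With $\sigma=c\delta^{D+2p}$ and $c$ small, a union bound lets
us fix the $u_{ab}$ so that
\[
|y^{i}_{t}-y^{i}_{s}|\geqslant\sigma\quad\text{for $i=0,1$ and all distant pairs.}
\]

Let $F_{i}$ be the closure of $\{f\neq i\}$. The $\delta$-form $\beta_{i}$ vanishes
on the $\delta$-neighbourhood of $F_{i}$. So if $z_{s}\in F_{i}$, then $y^{i}$ is
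constant on any interval of $T$ containing $s$. Replacing two arbitrary times
$s,t$ by neighbouring points of $T$, we obtain
\begin{equation}\label{eq:sep}
z_{s},z_{t}\in F_{i}\ \text{ and }\ |y^{i}_{s}-y^{i}_{t}|<\sigma
\quad\Longrightarrow\quad|z_{s}-z_{t}|\leqslant\eps/2+2\delta\leqslant\eps.
\end{equation}
Also $|y^{i}_{t}|\leqslant C\delta^{-m-1}$, by Lemma \ref{lem:apriori} applied on
$[0,t]$.

\emph{Step 4: the walk.} Let $i_{j}\in\{0,1\}$ be the parity of $j$. Put
$\tau_{0}=0$, and let $\tau_{j}$ be the first time after $\tau_{j-1}$ at which
$f(z)=i_{j}$. Each interval $(\tau_{j-1},\tau_{j})$ contains a point of $T$. So the
sequence stops at some $\tau_{n}$ with $n<V$, and $n$ is even because
$f(z_{1})=0$. Put $\tau_{n+1}=1$. On $[\tau_{j},\tau_{j+1}]$ the path stays in
$F_{1-i_{j}}$, so $y^{1-i_{j}}$ has a constant value $\lambda_{j}$ there.

For $i=0,1$, split the finite set $L_{i}=\{\lambda_{j}:i_{j}=i\}$ into
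\emph{clusters} by cutting at every gap of length at least $\sigma/V$. Each
cluster has diameter less than $\sigma$. Let $\Gamma$ be the complete bipartite
graph on the clusters of $L_{0}$ and of $L_{1}$, with edges oriented from $L_{0}$
to $L_{1}$. Let $v_{j}$ be the cluster of $\lambda_{j}$ in $L_{i_{j}}$, and let
$e_{j}$ be the edge joining $v_{j-1}$ and $v_{j}$. The walk $v_{0},\dots,v_{n}$
spells the word
\[
W=e_{1}e_{2}^{-1}e_{3}\cdots e_{n}^{-1}
\]
in the free group on the edges of $\Gamma$.

If $W=1$, the walk lifts to a closed walk in the universal cover of $\Gamma$,
which is a tree. By (\ref{eq:sep}), this lift and the times $\tau_{j}$ form an
$\eps$-folding of $z$. So it remains to rule out that
\[
W=g_{1}^{n_{1}}\cdots g_{k}^{n_{k}},\qquad1\leqslant k\leqslant V,
\]
with edges $g_{l}\neq g_{l+1}$ and non-zero integers $n_{l}$. Suppose that this is
the case.

\emph{Step 5: interpolation.} For a cluster $v$ of $L_{i}$, let $\chi_{v}$ be the
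polynomial of degree less than $V$ which interpolates the indicator of $v$ on
$L_{i}$, in Newton's form. The divided differences of order $j$ of this indicator,
on increasing nodes, are at most $(2V/\sigma)^{j}$ in absolute value. Indeed, if
$j\geqslant1$ and the nodes span less than $\sigma/V$, they lie in one cluster and
the divided difference is zero. Otherwise the bound follows by induction from the
recursive definition. Since the nodes are bounded by $C\delta^{-m-1}$, the absolute
values of the coefficients of $\chi_{v}$ add up to at most $\delta^{-CV}$. For the
edge $g$ joining a cluster $v$ of $L_{0}$ to a cluster $v'$ of $L_{1}$, put
\[
P_{g}(y^{0},y^{1})=\chi_{v}(y^{1})\chi_{v'}(y^{0}),\qquad
q^{g}_{t}=\int_{0}^{t}P_{g}(y^{0}_{s},y^{1}_{s})\,df(z_{s}).
\]

\emph{Step 6: a non-zero integer.} We compute the signature of the path
$q=(q^{g})_{g}$, writing $X_{g}$ for the basis vector indexed by $g$. Since $df=0$
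wherever $f\in\{0,1\}$, the path $q$ moves only during the excursions of $f(z)$ in
$(0,1)$. During one excursion both $y^{0}$ and $y^{1}$ are constant, so $q$ moves
along a fixed line. If the excursion ends at the value where it began, this piece
of $q$ has trivial signature. There are exactly $n$ other excursions, and the
$j$-th of them ends at $\tau_{j}$. On it $y^{1-i_{j-1}}=\lambda_{j-1}$ and
$y^{1-i_{j}}=\lambda_{j}$. Hence $P_{g}$ equals one for $g=e_{j}$ and zero
otherwise, and this piece has signature $\exp((-1)^{j-1}X_{e_{j}})$. The path $q$
is a limit in $1$-variation of paths which keep only finitely many excursions.
Therefore
\[
S(q)=\prod_{j=1}^{n}\exp\big((-1)^{j-1}X_{e_{j}}\big)=\prod_{l=1}^{k}\exp(n_{l}X_{g_{l}}).
\]
Because $g_{l}\neq g_{l+1}$, the word $X_{g_{1}}\cdots X_{g_{k}}$ arises only by
taking one letter from each factor on the right. Its coefficient is
$n_{1}\cdots n_{k}$, which has absolute value at least one.

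This coefficient is also the iterated integral of the polynomial one forms
$P_{g_{1}}df,\dots,P_{g_{k}}df$ along the path $(f(z),y^{0},y^{1})$, which starts at
the origin of $\R^{3}$. By (F4) it is a linear combination of extended signatures
of $z$ along the $\delta$-forms $df,\beta_{0},\beta_{1}$. Their lengths lie between
$1$ and $3V^{2}$, and the total weight is at most $(3V^{2})!\,\delta^{-CV^{2}}$. As
$2p\theta'<1$, we have $3V^{2}\leqslant N/2$. Lemma \ref{lem:small} now gives
\[
1\leqslant\exp\Big(CN^{2p\theta'}\log N-cN^{(1-\theta')/\kappa}\Big).
\]
Since $(1-\theta')/\kappa>2p\theta'$, this is false for large $N$.
\end{proof}

\subsection{A Better Rate for Paths of Finite Length}

A curve of finite length misses the codimension two skeleton of a suitably
translated grid, as in the deformation theorem of Federer and Fleming \cite{FF}.
This allows us to dispense with the labels and to use a unitary development.

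\begin{prop}\label{prop:bv}
Let $N$ be large, and let $z$ be an $N$-negligible loop in $\R^{d}$ of length at
most one. Then $\Delta(z)\leqslant C(\log N/N)^{1/2}$.
\end{prop}

\begin{proof}
Put $\Omega=N/(3d)$, $k=\lceil2\log N\rceil$, $r=6k/\Omega$ and $h=K\sqrt{r}$. For
$\xi\in[0,h)^{d}$, let $\Sigma$ be the set of $x$ for which
$x^{i}\in\xi^{i}+h\Z$ for at least two indices $i$. The $r$-neighbourhood of the
projection of $z$ to a coordinate plane has area at most $Cr$. So if $K$ is a
large constant, averaging over $\xi$ gives a choice for which every box
$z_{t}+[-r,r]^{d}$ misses $\Sigma$. Let $\widetilde{U}$ be the universal cover of
$\R^{d}\setminus\Sigma$, and let $\tilde{z}$ be a lift of $z$. We show that
$\tilde{z}$ is closed.

Almost every line in the $i$-th coordinate direction misses $\Sigma$. Hence
translation in this direction lifts to a unitary group on $L^{2}(\widetilde{U})$.
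Its skew-adjoint generator $\partial_{i}$ is the usual derivative on
$C_{c}^{\infty}(\widetilde{U})$. Let $A_{i}$ be the product of $\partial_{i}$ with
its spectral projection onto frequencies of modulus at most $\Omega$.

There is a smooth function $\varphi$, supported in $(-r,r)^{d}$, with
$\|\varphi\|_{2}=1$ and $\|\partial_{i}^{k}\varphi\|_{2}\leqslant C(2k/r)^{k}$. To
obtain it, convolve a bump of width $r$ with $k$ uniform densities of width $r/k$,
normalize, and take a tensor power. Let $v_{t}\in L^{2}(\widetilde{U})$ be the
function $\varphi(\cdot-z_{t})$ placed on the sheet through $\tilde{z}_{t}$. Then
$dv_{t}=-\sum_{i}\partial_{i}v_{t}\,dz^{i}_{t}$, and
\[
\|(\partial_{i}-A_{i})v_{t}\|\leqslant\Omega^{1-k}\|\partial_{i}^{k}v_{t}\|
\leqslant C\Omega\,3^{-k}\leqslant C/N.
\]
The solution of $dG_{t}=-\sum_{i}A_{i}G_{t}\,dz^{i}_{t}$ with $G_{0}=I$ is unitary.
So Duhamel's formula gives $\|v_{1}-G_{1}v_{0}\|\leqslant C/N$. Expanding $G_{1}$ in
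the signature of $z$, we get
\[
\|G_{1}-I\|\leqslant\sum_{j=1}^{N}(N/3)^{j}e^{-N^{3/2}}+\sum_{j>N}\frac{(N/3)^{j}}{j!},
\]
which tends to zero. Hence $\|v_{1}-v_{0}\|<1$. If
$\tilde{z}_{1}\neq\tilde{z}_{0}$, then $v_{0}$ and $v_{1}$ would be unit vectors
with disjoint supports. So $\tilde{z}$ is closed.

The lifted open faces of the grid are disjoint two-sided hypersurfaces, closed in
$\widetilde{U}$, and they cut $\widetilde{U}$ into cubes. Since $\widetilde{U}$ is
simply connected, the dual graph is a tree. Cut $z$ into pieces of diameter less
than $r$, the last of them being the single time $1$. Assign to each piece a lifted
closed cube containing its initial point, using the same cube for the first and
last piece. Each box $z_{t}+[-r,r]^{d}$ meets at most one hyperplane of the grid,
so consecutive cubes are equal or adjacent. This is a $(\sqrt{d}\,h+2r)$-folding.
\end{proof}

\subsection{The Effective Uniqueness Theorem}

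Recall the rate $\rho_{N}$ from (\ref{eq:rho}).

\begin{thm}\label{thm:stability}
Let $N\geqslant2$ and $R\geqslant1$. Let $\bX,\bY$ be weakly geometric $p$-rough
paths over $\R^{d}$ of $p$-variation at most $R$, such that
\[
|S^{k}(\bX)-S^{k}(\bY)|\leqslant e^{-N^{2}},\qquad1\leqslant k\leqslant N.
\]
Then the trajectory of $\bX\sqcup\overleftarrow{\bY}$ in $E_{m}$ satisfies
\[
\Delta(\bX\sqcup\overleftarrow{\bY})\leqslant CR^{m}\rho_{N},
\]
where $C$ depends only on $p$, $d$ and $\theta$.
\end{thm}

\begin{proof}
By dilation we may take $R=1$, and we may assume that $N$ is large. Let
$\bZ=\bX\sqcup\overleftarrow{\bY}$. We have
$S(\bZ)-\mathbf{1}=(S(\bX)-S(\bY))\otimes S(\overleftarrow{\bY})$. So (F1) gives
$|S^{k}(\bZ)|\leqslant C^{N}e^{-N^{2}}$ for $1\leqslant k\leqslant N$.

By (F5), for a suitable $c$ the path $cZ^{(m)}$ is the first level of a rough path
over $E_{m}$ of $p$-variation at most $1/4$. Its signature coordinates of levels
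$1,\dots,N'=\lfloor N/m\rfloor$ are at most $C^{N}N!\,e^{-N^{2}}$. Approximate it by
Lipschitz paths as in (F2), and close each of them by a straight segment. For all
sufficiently good approximations the segment has length at most
$C^{N}e^{-N^{2}}$, and the resulting loop is $N'$-negligible, with $p$-variation at
most one. Apply Proposition \ref{prop:key} if $p>1$, and Proposition \ref{prop:bv}
if $p=1$. The conclusion passes to $\bZ$ by (\ref{eq:lip}).
\end{proof}

\subsection{The Finite Scheme and its Convergence}

We first construct a finite supply of candidates. For an integer $M$, let
$\mathcal{P}(M)$ be the set of polygonal paths $y$ in $\R^{d}$ which start at the
origin, have vertices in $M^{-2m}\Z^{d}$ at the times $jM^{-2m}$, and satisfy
$\|y\|_{p}\leqslant C_{0}$. This set is finite. The constant $C_{0}\geqslant1$ is
fixed by the next lemma.

\begin{lem}\label{lem:net}
There is $C_{0}=C_{0}(p,d)$ with the following property. If
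$\|\bX\|_{p}\leqslant1$, then after a reparametrization of $\bX$ there is
$y\in\mathcal{P}(M)$ such that $\sup|\bX-\by|\leqslant CM^{-1/p}$ and
$|S^{k}(\bX)-S^{k}(y)|\leqslant C^{k}M^{-c}$ for all $k$.
\end{lem}

\begin{proof}
Parametrize $\bX$ so that $\|\bX_{s,t}\|\leqslant|t-s|^{1/p}$. Let $x$ be a path
whose lift joins the points $\bX_{j/M}$ by geodesics at constant speed. Then $x$ is
$M^{1-1/p}$-Lipschitz. Its lift has $1/p$-H\"older constant at most $3$ and stays
within $2M^{-1/p}$ of $\bX$.

Sample $x$ at the times $jM^{-2m}$, round to $M^{-2m}\Z^{d}$, and interpolate
linearly. The resulting path $y$ is $CM^{1-1/p}$-Lipschitz, and
$\sup|x-y|\leqslant CM^{1-2m}$. Replace the factors $dx$ by $dy$ one at a time, and
integrate first in the variable carrying $d(x-y)$. This gives
$|x^{k}_{s,t}-y^{k}_{s,t}|\leqslant CM^{-m}$ for $k\leqslant m$. Using this bound for
$t-s\geqslant1/M$ and the Lipschitz bound for $t-s\leqslant1/M$, we get
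$\|\by_{s,t}\|\leqslant C_{0}|t-s|^{1/p}$. So $y\in\mathcal{P}(M)$.

Finally, fix $p'\in(p,m+1)$. For $k\leqslant m$,
\[
|X^{k}_{s,t}-y^{k}_{s,t}|\leqslant C\min\{M^{-1/p},|t-s|^{k/p}\}
\leqslant CM^{1/p'-1/p}|t-s|^{k/p'}.
\]
Now apply (F1) with $p'$ in place of $p$.
\end{proof}

Given $N$ and $R\geqslant1$, put
\[
M=\lceil(eR)^{N^{3}}\rceil,\qquad\eps_{N,R}=C_{1}R^{m}\rho_{N}.
\]
Here $C_{1}\geqslant1$ is chosen so that the bound of Theorem \ref{thm:stability},
for paths of $p$-variation at most $C_{0}R$, is at most $\eps_{N,R}/2$. List the
paths of the dilated set $R\,\mathcal{P}(M)$ in increasing order of
$\mu_{\by}(\eps_{N,R})$. This list is fixed once and for all, and does not depend
on the data. Given tensors $g=(g^{1},\dots,g^{N})$, let $\xi_{N,R}(g)$ be the lift of
the first path $y$ in the list such that
\[
|S^{k}(y)-g^{k}|\leqslant\tfrac{1}{2}e^{-N^{2}},\qquad1\leqslant k\leqslant N.
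\]
If there is none, let it be the constant path. Evaluating $\xi_{N,R}$ takes
finitely many arithmetic operations and comparisons.

\begin{thm}\label{thm:main}
There is $N_{0}=N_{0}(p,d,\theta)$ such that the following holds for all
$N\geqslant N_{0}$ and $R\geqslant1$. Let $\bX$ be a weakly geometric $p$-rough path
with $\|\bX\|_{p}\leqslant R$, and let
$|g^{k}-S^{k}(\bX)|\leqslant\frac{1}{4}e^{-N^{2}}$ for $1\leqslant k\leqslant N$. Then
\begin{equation}\label{eq:main}
d_{F}\big(\xi_{N,R}(g),\bX\big)\leqslant2\mu_{\bX}(2\eps_{N,R})+3\eps_{N,R}.
\end{equation}
In particular, for every tree-reduced $\bX$, as $N\to\infty$:

(1) $\xi_{N,\log N}(g)\to\bX$ in the distance $d_{F}$;

(2) for fixed $R\geqslant\|\bX\|_{p}$, suitable reparametrizations of
$\xi_{N,R}(g)$ converge to $\bX$ in $p'$-variation for every $p'>p$.
\end{thm}

\begin{proof}
Write $\eps=\eps_{N,R}$. By Lemma \ref{lem:net} and dilation, the list contains a
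path $y^{*}$ with $\sup|\by^{*}-\bX|\leqslant\eps/2$, after a reparametrization of
$\bX$, and with
\[
|S^{k}(y^{*})-S^{k}(\bX)|\leqslant(CR)^{N}M^{-c}\leqslant\tfrac{1}{4}e^{-N^{2}},
\qquad k\leqslant N.
\]
This path passes the test. So the output $\by$ passes the test too, and by the
ordering of the list and (\ref{eq:lip}),
\[
\mu_{\by}(\eps)\leqslant\mu_{\by^{*}}(\eps)\leqslant\mu_{\bX}(2\eps)+\eps.
\]
Theorem \ref{thm:stability} gives
$\Delta(\bX\sqcup\overleftarrow{\by})\leqslant\eps/2$. The second half of this
trajectory is the reversal of $\by'=\bX_{1}\otimes\by_{1}^{-1}\otimes\by$, and
$\sup|\by'-\by|\leqslant CR^{m}e^{-N^{2}}\leqslant\eps/8$. Lemma \ref{lem:frechet},
applied with $3\eps/4$, and (\ref{eq:lip}) now yield
\[
d_{F}(\bX,\by)\leqslant\mu_{\bX}(\eps)+\Big(\mu_{\by}(\eps)+\frac{\eps}{4}\Big)
+\frac{3\eps}{4}+\frac{\eps}{8}\leqslant2\mu_{\bX}(2\eps)+3\eps.
\]

For (1), note that $\|\bX\|_{p}\leqslant\log N$ eventually and that
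$\eps_{N,\log N}\to0$, and use Lemma \ref{lem:defect} (3). In (2) the outputs have
$p$-variation at most $C_{0}R$, so uniform convergence implies convergence in
$p'$-variation by interpolation \cite[Chapter 8]{FV}.
\end{proof}

\section{Lower Bounds}

We use the following consequence of Lemma \ref{lem:defect} (1). Suppose that a
planar loop $z$ stays at distance at least $r$ from a set $P$ and is not
null-homotopic in $\R^{2}\setminus P$. Then
\begin{equation}\label{eq:homotopy}
\Delta(z)\geqslant r/2.
\end{equation}
Indeed, otherwise $z$ is homotopic in $\R^{2}\setminus P$, along straight lines, to
a loop which factors through a tree. Such a loop is null-homotopic in its own
image.

The first construction adapts the parity argument by which Yang and Liu \cite{YL}
proved the universality of Uhrig's pulse sequence \cite{Uhrig} in quantum control.

\begin{prop}\label{prop:lower1}
For every $N$ there are smooth planar paths $x^{+},x^{-}$ of length at most $1/2$,
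with the same signature up to level $N$, such that
\[
d_{F}(x^{+},x^{-})\geqslant c/N,\qquad\Delta(x^{+}\sqcup\overleftarrow{x^{-}})\geqslant c/N.
\]
All their truncated signature paths are $4$-chord-arc.
\end{prop}

\begin{proof}
Put $n=2N+1$ and
\[
\gamma^{\pm}(\vartheta)=\big(1-\cos\vartheta,\ \pm n^{-1}\sin n\vartheta\,\sin^{2}\vartheta\big),
\qquad0\leqslant\vartheta\leqslant\pi.
\]
Write $\gamma^{+}=(\gamma_{1},\gamma_{2})$, regarded as a $2\pi$-periodic function. For
words $w$ of length at most $N$ in the letters $1,2$, let $\ell(w)$ be the number of
letters equal to $2$. Put $\Phi_{\emptyset}=1$, and let $\Phi_{wi}$ be the periodic
primitive of $\Phi_{w}\gamma_{i}'$ with mean zero.

We check by induction that $\Phi_{w}$ is a well-defined trigonometric polynomial with
two properties. It is even or odd according to the parity of $\ell(w)$. Its
frequencies have the form $an+b$, with $a\equiv\ell(w)\pmod{2}$ and
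$|b|\leqslant2|w|$. Both properties propagate, because $\gamma_{1}'$ is odd with
frequencies $\pm1$, while $\gamma_{2}'$ is even with frequencies among
$\pm n,\pm n\pm2$. We only need $\Phi_{w}\gamma_{i}'$ to have mean zero. If $\ell(wi)$
is even, this function is odd. If $\ell(wi)$ is odd, its frequencies are non-zero,
because $a$ is odd and $|b|\leqslant2N<n$.

The series $\Phi=\sum_{w}\Phi_{w}e_{w}$ solves $d\Phi=\Phi\otimes d\gamma^{+}$ in the
tensor algebra truncated at level $N$. So the truncated signature of $\gamma^{+}$ is
$\Phi(0)^{-1}\otimes\Phi(\pi)$. Odd periodic functions vanish at $0$ and $\pi$, so both
factors are invariant under the automorphism $e_{2}\mapsto-e_{2}$. Hence $\gamma^{+}$
and $\gamma^{-}$ have the same signature up to level $N$.

The curves $\gamma^{\pm}$ are graphs of opposite $2$-Lipschitz functions on $[0,2]$,
which take the values $\pm1/n$ at the point $1$. So their Fr\'echet distance is at
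least $c/n$. The loop $\gamma^{+}\sqcup\overleftarrow{\gamma^{-}}$ winds once around
$(1,0)$ and stays at distance $c/n$ from it, so (\ref{eq:homotopy}) applies. Take
$x^{\pm}=\gamma^{\pm}/10$. These paths are $\sqrt{5}$-chord-arc, and their truncated
signature paths move at most $e^{1/2}$ times as fast. Since $e^{1/2}\sqrt{5}<4$, the
proof is complete.
\end{proof}

Thus, for $\Lambda\geqslant4$, no method whatever recovers $\Lambda$-chord-arc paths
from $N$ levels with error $o(1/N)$. So Theorem \ref{thm:arc} (2) is optimal, and
Theorem \ref{thm:arc} (1) is optimal up to the logarithmic factor. For large $p$ there
is a stronger obstruction in the general case.

\begin{prop}\label{prop:lower2}
For every $N$ there is a planar polygonal loop $z$ with $\|z\|_{p}\leqslant1$, with
trivial signature up to level $N$, and with $\Delta(z)\geqslant cN^{-1.45/p}$.
\end{prop}

\begin{proof}
Let $F$ be the free group on two generators. Elkasapy and Thom \cite{ET} proved that
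the $(N+1)$-st term of its lower central series contains a non-trivial word $W$ of
length $K\leqslant CN^{1.45}$. Fix two non-commuting elements $u,v$ of the $(m+1)$-st
term. They generate a free subgroup, so $W(u,v)$ is non-trivial in $F$. Draw it as a
lattice loop made of $K$ copies of $u^{\pm1},v^{\pm1}$. Its signature is trivial up to
level $N$.

Each copy lifts to a closed loop in $G^{m}(\R^{2})$. So the lifted path has bounded
diameter and length at most $CK$, and its $p$-variation is at most $CK^{1/p}$. The loop
is not null-homotopic in the complement of the centres of the lattice squares. Scale it
by $cK^{-1/p}$ and apply (\ref{eq:homotopy}).
\end{proof}

\section{Final Remarks}

1. Let $\theta_{*}(p)$ be the supremum of the exponents $\theta$ for which Theorem
\ref{thm:stability} holds with $N^{-\theta}$ in place of $\rho_{N}$. The defect of a
trajectory dominates that of its first level. So we have proved
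\[
\frac{1}{2p+1}\leqslant\theta_{*}(p)\leqslant\min\Big\{1,\frac{1.45}{p}\Big\},
\qquad\frac{1}{2}\leqslant\theta_{*}(1)\leqslant1.
\]
The ratio of the bounds never exceeds $3.9$. The exact value of $\theta_{*}(p)$ remains
open. We expect that $\theta_{*}(1)=1$, but we have not been able to prove it. In
Proposition \ref{prop:key}, the term $2p$ comes from using up to $V$ interpolation
polynomials of degree $O(V)$, and the term $1$ from approximating $\delta$-forms by
polynomials. The upper bound for large $p$ is tied to the length of the shortest words
in the lower central series, whose growth exponent is not known.

2. Theorem \ref{thm:main} provides the convergent finite scheme anticipated in
\cite[Section 7]{Geng}. It also gives an error estimate on every class of paths with a
common bound on the $p$-variation and on the retracing modulus. For instance, on
quasi-arcs in $E_{m}$ we have $\mu_{\bX}(\eps)\leqslant\Lambda\eps$, and the error is
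$O(\rho_{N})$. Example \ref{ex:spike} confirms Geng's expectation that some restriction
is needed: a bound on the length alone gives no rate in $d_{F}$.

3. The proof of Theorem \ref{thm:stability} does not use the uniqueness theorem. Letting
$N\to\infty$ and applying Lemma \ref{lem:defect} (2), we obtain another proof that a
finite dimensional rough path with trivial signature is tree-like.

4. Our results concern the information contained in the first $N$ levels. The scheme
$\xi_{N,R}$ searches a very long list and is not meant for computation, unlike the
methods of \cite{LX2,FCLB}. However, Theorems \ref{thm:arc} and \ref{thm:stability} apply
to the output of any algorithm which matches the truncated signature within the relevant
class of paths.

\end{document}
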